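\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ba}{{\bf a}}
\newcommand{\Be}{{\bf e}}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gb}{\beta}
\newcommand{\Gg}{\gamma}
\newcommand{\Gz}{\zeta}
\newcommand{\GG}{\Gamma}
\newcommand{\GO}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Two-sided estimates of the field excited by an arbitrary emitter near a bow-tie structure}
\author{Claude}
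\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the field of a dipole emitter outside two perfect conductors which form a bow-tie with a small gap. In two dimensions we determine the size of the field, up to constant factors, at every point and for every location and direction of the emitter. No symmetry is assumed. We also compute the coefficients of the singularities at the vertices. This removes a geometric condition from a theorem of Kang and Yun and replaces their upper bounds by two-sided ones. For circular cones in any dimension, we prove that an emitter in the gap produces the full enhancement at one or both vertices, unless its direction is orthogonal to the axis and to its position vector.
\end{abstract}

\section{Introduction}

Two perfect conductors which almost touch can concentrate an electric field in the gap between them. For strictly convex conductors at distance $\Ge$ and a smooth background field, the field in the gap is of order $\Ge^{-1/2}$ in two dimensions \cite{AKL,Y} and of order $(\Ge|\log\Ge|)^{-1}$ in three \cite{BLY}; see \cite{DY} for a recent survey. In antenna problems the field is generated instead by a nearby emitter \cite{PBFLN}. If $\GO_1,\GO_2$ are the conductors and $D:=\Rbb^2\setminus\ol{\GO_1\cup\GO_2}$, the model is
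\beq\label{main}
\begin{cases}
\Delta u=\Ba\cdot\nabla\delta_P &\mbox{in } D,\\
u=c_j &\mbox{on }\p\GO_j,\ j=1,2,\\
\int_{\p\GO_j}\p_\nu u\,ds=0, & j=1,2,\\
u(X)\to0 &\mbox{as }|X|\to\infty.
\end{cases}
\eeq
The point $P\in D$ is the location of the emitter, the unit vector $\Ba$ is its direction, $\nu$ points out of $D$, and the constants $c_j$ are unknown. Kang and Yun studied this problem for disks \cite{KY3}, for balls \cite{KY4} and for a planar bow-tie \cite{KY2}. Chen \cite{Chen} recently treated strictly convex planar conductors. Our subject is the bow-tie.

Let $0<\alpha_1,\alpha_2<\pi$, $S_j:=((-1)^j/2,0)$, and
\beq\label{cones}
\GG_j:=\{Y: |y_2|<(-1)^j\tan(\alpha_j/2)\,(y_1-(-1)^j/2)\},\qquad \Pi:=\Rbb^2\setminus\ol{\GG_1\cup\GG_2}.
\eeq
Fix bounded Jordan domains $\GO_1^0,\GO_2^0$ whose closures meet only at the origin. We assume that $\GO_j^0$ coincides with $\GG_j-S_j$ near the origin and has a smooth boundary elsewhere. The conductors are $\GO_j:=\GO_j^0+V_j$, with vertices $V_j:=\Ge S_j$. Thus $D\cap B_\mu=\Ge\Pi\cap B_\mu$ for a fixed $\mu>0$, where $B_r(X)$ is the open ball of radius $r$ about $X$ and $B_r=B_r(0)$. Put
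\beq\label{exponents}
\Gb_j:=\frac{\pi}{2\pi-\alpha_j}\in(1/2,1),\qquad \Gg:=\frac{2\pi}{2\pi-\alpha_1-\alpha_2}>1 .
\eeq

To our knowledge the best results on \eqref{main} for the bow-tie are those of \cite{KY2}. There the structure is symmetric about both axes, $P=(0,\Ge p)$ with $p$ bounded, and $\Ba$ is $(1,0)$ or $(0,1)$. The principal estimate is
\beq\label{KYest}
|\nabla u(X)|\simeq \Ge^{-1-\Gb_j}|X-V_j|^{\Gb_j-1},\qquad |X-V_j|\le c\Ge .
\eeq
It is proved for $\Ba=(1,0)$. For $\Ba=(0,1)$ and $p\ne0$ it is proved under a condition (A): the circle through $S_1$, $S_2$ and $(0,p)$ meets $\p\Pi$ only at the vertices. Away from the vertices there are upper bounds, and a lower bound is obtained only for $\Ba=(1,0)$ and $C\Ge|\log\Ge|<|X|<c$.

Our main result, Theorem \ref{thm:main}, is a two-sided estimate of $|\nabla u(X)|$ which holds uniformly for all $X$, $P$ and $\Ba$, with no symmetry or further geometric condition. The emitter may be arbitrarily close to a conductor or far from the gap. The field has exactly four zeros, two on each conductor, and the estimate remains two-sided near them.

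Theorem \ref{thm:vertex} turns \eqref{KYest} into an asymptotic formula with explicit constants. Theorem \ref{thm:dark} finds, for bow-ties symmetric about the $x_1$-axis, all emitters for which the field is bounded at both vertices. They lie on that axis or on one of two arcs at distance of order $\Ge|\log\Ge|^{1/(2\Gg)}$ from the gap. In the setting of \cite{KY2} we obtain the following (Theorems \ref{thm:case1} and \ref{thm:case2}).
\begin{itemize}
\item[(i)] Condition (A) is unnecessary.
\item[(ii)] For $\Ba=(1,0)$, the estimate $|\nabla u|\simeq(\Ge|\log\Ge||X|)^{-1}$ holds for $C\Ge|\log\Ge|^{1/(2\Gg)}\le|X|\le1$, and the order of the lower threshold is optimal.
\item[(iii)] For $\Ba=(0,1)$ and $C\Ge\le|X|\le c$, the upper bound $|X|^{-2}$ of \cite{KY2} is replaced by $|\nabla u|\simeq|X|^{-2}(\Ge/|X|)^{\Gg-1}$.
\end{itemize}

We also treat circular cones in $\Rbb^n$, for which we know of no earlier result. Let $P=\Ge\Be$ with $\Be\in\Pi$ fixed. Theorems \ref{thm:vertex} and \ref{thm:nd} show, for every $n\ge2$, that
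\beq\label{ndest}
|\nabla u(X)|\simeq\Ge^{1-n-\Gb_j}|X-V_j|^{\Gb_j-1},\qquad |X-V_j|\le c\Ge,
\eeq
holds for at least one $j$ if and only if $\Ba$ is not orthogonal to the linear span $T_\Be$ of $\Be$ and the $x_1$-axis. Here $\Gb_j$ is the singularity exponent of the cone. For $n\ge3$ we do not prove a global estimate like Theorem \ref{thm:main}.

The proofs in \cite{KY2} rest on the maximum principle. In the plane we use instead the classical representation of a dipole potential on an annulus by elliptic functions, which goes back to the theory of parallel slit maps \cite{Nehari}. The task is then to estimate this representation from both sides while all its parameters degenerate. Conformal maps were applied to bow-tie antennas in \cite{PBFLN}. The comparison of $D$ with $\Ge\Pi$ is taken from \cite{KY1,KY2}.

Throughout, $\Ge$ is sufficiently small. We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Constants may depend on $\GO_j^0$ and on quantities declared fixed, but not on $\Ge$, $X$, $P$ or $\Ba$.

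Section \ref{sec:coord} introduces conformal coordinates, and section \ref{sec:rep} expresses $\nabla u$ in them. The global estimate is proved in section \ref{sec:main} and the results at the vertices in section \ref{sec:vertex}. Section \ref{sec:sym} returns to the cases of \cite{KY2}, and section \ref{sec:nd} deals with $n\ge3$.

\section{Conformal coordinates and their estimates}\label{sec:coord}

We identify $\Rbb^2$ with $\mathbb C$. Let $\kappa_j:=1-\alpha_j/\pi$, so that $1+\kappa_j=1/\Gb_j$ and $\kappa_1+\kappa_2=2/\Gg$. On the strip $\Sigma:=\{0<\Re z<\pi\}$ consider the Schwarz--Christoffel map
\beq\label{SC}
f(z):=-\frac12+\frac1{\mathsf B}\int_0^z\Big(\sin\frac\xi2\Big)^{\kappa_1}\Big(\cos\frac\xi2\Big)^{\kappa_2}d\xi ,
\eeq
where $\mathsf B$ is the value of Euler's beta function at $(\frac1{2\Gb_1},\frac1{2\Gb_2})$. Then $f(0)=S_1$ and $f(\pi)=S_2$. Put
\beq\label{lambda}
\lambda_j:=(2\Gb_j)^{1-\Gb_j}\,\mathsf B^{\Gb_j}.
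\eeq

\begin{lem}\label{lem:Z}
The function $f$ maps $\Sigma$ conformally onto $\Pi$. Its inverse $Z$ satisfies
\beq\label{Zglobal}
e^{|\Im Z(Y)|}\simeq(1+|Y|)^\Gg,\qquad
|Z'(Y)|\simeq\frac1{1+|Y|}\prod_{j=1}^2\Big(\frac{|Y-S_j|}{1+|Y|}\Big)^{\Gb_j-1},
\eeq
and, as $Y\to S_j$,
\beq\label{Zvertex}
|Z'(Y)|=\lambda_j|Y-S_j|^{\Gb_j-1}\big(1+O(|Y-S_j|^{\Gb_j})\big).
\eeq
\end{lem}

\pf
On $\ol\Sigma\setminus\{0,\pi\}$ the arguments of $\sin(z/2)$ and $\cos(z/2)$ lie in $[-\pi/2,\pi/2]$ and have opposite signs. Hence $\Re f'>0$ there, and $f$ is injective on the convex set $\ol\Sigma$. For $\pm y>0$ we have $\arg f'(iy)=\pm\kappa_1\pi/2$ and $\arg f'(\pi+iy)=\mp\kappa_2\pi/2$. As $y=\Im z\to\pm\infty$ we have $f'(z)=C_\pm e^{\mp iz/\Gg}(1+O(e^{-|y|}))$ with $C_\pm\neq0$. Since $\Gg>1$, integration gives $1+|f(z)|\simeq e^{|y|/\Gg}$.

Thus $f$ is proper on $\ol\Sigma$ and maps its two sides onto $\p\GG_1$ and $\p\GG_2$. So $f(\Sigma)$ is a component of $\Rbb^2\setminus\p\Pi$. It contains the open segment between the vertices, and therefore equals $\Pi$.

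Near $z=0$,
$$
f'(z)=\mathsf B^{-1}(z/2)^{\kappa_1}(1+O(z^2)),\qquad f(z)-S_1=\Gb_1\mathsf B^{-1}2^{-\kappa_1}z^{1/\Gb_1}(1+O(z^2)),
$$
and similarly near $z=\pi$. This gives \eqref{Zvertex}. Elsewhere on $\ol\Sigma$ the function $f'$ is continuous and nonzero, and $|f'|\simeq1+|f|$ for $|y|\ge1$. So \eqref{Zglobal} follows. \qed

\medskip
Let $h$ be the bounded harmonic function in $D$ with $h=0$ on $\p\GO_1$ and $h=\pi$ on $\p\GO_2$. Let $t$ be its harmonic conjugate with $t(V_1)=0$. It is defined modulo
$$
L:=\int_{\p\GO_1}|\nabla h|\,ds .
$$
By the mapping theorem for doubly connected domains \cite[Chapter VII]{Nehari},
$$
\Gz:=h+it
$$
maps $D\cup\{\infty\}$ conformally onto the cylinder $\Sigma/iL\Zbb$. Since $\p D$ consists of Jordan curves, $\Gz$ extends to a homeomorphism of the closures. The derivative $\Gz'=\p_1h-i\p_2h$ is single valued. Define
\beq\label{Wdef}
W(X):=\frac{1}{(\Ge+|X|)(1+|X|)}\prod_{j=1}^2\Big(\frac{|X-V_j|}{\Ge+|X|}\Big)^{\Gb_j-1},\qquad
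\varrho(X):=\frac{\Ge}{\Ge+\min\{|X|,1\}} .
\eeq
The next lemma is a version, with a relative error, of the comparison in \cite[Lemma 4.1]{KY1}.

\begin{lem}\label{lem:zeta}
There is $\delta>0$ such that, for $X\in D\cap \ol{B_\delta}$,
\beq\label{inner}
\Gz(X)=Z(X/\Ge)+O\big((\Ge+|X|)^\Gg\big),\qquad
\Gz'(X)=\frac{Z'(X/\Ge)}{\Ge}\Big(1+O\big((\Ge+|X|)^\Gg\big)\Big).
\eeq
Moreover $L=2\Gg|\log\Ge|+O(1)$. For all $X\in D$, with $t(X)$ taken in $[-L/2,L/2]$,
\beq\label{global}
|\Gz'(X)|\simeq W(X),\qquad e^{-|t(X)|}\simeq\varrho(X)^\Gg .
\eeq
\end{lem}

\pf
By \eqref{Zglobal} there is $T=\Gg|\log\Ge|+O(1)$ such that $\Ge f(z)\in B_\mu$ when $z=x+iy\in\ol\Sigma$ and $|y|\le T$. On this rectangle let $\phi(z):=\Gz(\Ge f(z))-z$, with $\phi(0)=0$. Its real part vanishes on the vertical sides and is bounded by $\pi$. Therefore
$$
\Re\phi=\sum_{k\ge1}(a_ke^{ky}+b_ke^{-ky})\sin kx,\qquad |a_k|+|b_k|\lesssim e^{-kT}.
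$$
For $|y|\le T-1$ we get $|\phi'|\lesssim e^{|y|-T}$, and by integration $|\phi|\lesssim e^{|y|-T}$. If $X=\Ge f(z)$, then $e^{|y|-T}\simeq(\Ge+|X|)^\Gg$. Choose $\delta$ so small that $|X|\le\delta$ implies $|y|\le T-1$ and $|\phi'|\le1/2$. Then \eqref{inner} holds, and $|\Gz'|\simeq W$ in $D\cap\ol{B_\delta}$ by \eqref{Zglobal}.

Outside $B_{\delta/2}$ the two boundaries are smooth and separated, uniformly in $\Ge$. Since $0\le h\le\pi$, we have $|\nabla h|\lesssim1$ outside $B_\delta$. In particular $h\ge\pi/2$ at some point, and $h\le\pi/2$ at another, both at a fixed distance from $\p D$. The set $\Rbb^2\setminus\ol{\GO_1^0\cup\GO_2^0}$ is connected, so Harnack's inequality gives $h\gtrsim1$ and $\pi-h\gtrsim1$ on each of its compact subsets. Hopf's lemma now yields $|\Gz'|\simeq1$ on $\p D\setminus B_\delta$.

Fix $z_0\in\GO_1^0$. The function $(X-z_0)^2\Gz'(X)$ is holomorphic and has no zeros in $(D\cup\{\infty\})\setminus\ol{B_\delta}$. Its modulus is comparable to $1$ on the boundary of this set, hence also inside. This proves $|\Gz'|\simeq W$.

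By \eqref{Zglobal} and \eqref{inner}, the arc $\p\GO_1\cap B_\delta$ contributes $2\Gg|\log\Ge|+O(1)$ to $L$. The rest of $\p\GO_1$ contributes $O(1)$. The same two formulas give the estimate of $t$ in $B_\delta$. Finally, a point of $D\setminus B_\delta$ can be joined to $i\delta$ by a path on which $\int W\,ds\lesssim1$. So $t=L/2+O(1)$ modulo $L$ at such a point, as required. \qed

\medskip
Let $d(X,X')$ be the distance between $\Gz(X)$ and $\Gz(X')$ on the flat cylinder. It is the infimum of $\int|\Gz'|\,ds$ over paths in $\ol D$ from $X$ to $X'$, so it is comparable to the path metric of the explicit weight $W$. Integrating $W$ near $V_j$ and near $X'$, we obtain
\begin{align}
\min\{1,d(X,V_j)\}&\simeq\min\{1,|X-V_j|/\Ge\}^{\Gb_j},\label{dist1}\\
\min\{1,d(X,X')\}&\simeq\min\Big\{1,\frac{|X-X'|}{\Ge+|X'|}\Big\}.\label{dist2}
\end{align}
In \eqref{dist2} we require $X'\in\ol D\cap B_\delta$ and $|X'-V_1|,|X'-V_2|\ge c\Ge$ for a fixed $c>0$.

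\section{Representation of the solution}\label{sec:rep}

Define
\beq\label{Pdef}
\Pcal(z):=\sum_{l\in\Zbb}\frac1{4\sin^2((z+ilL)/2)}-\frac1L .
\eeq
This function is even, has periods $2\pi$ and $iL$, and satisfies $\Pcal(\bar z)=\ol{\Pcal(z)}$. Its only poles are the lattice points, with principal part $z^{-2}$ at $0$. Hence it differs from the Weierstrass function $\wp$ of this lattice by a real constant. Keeping the term $l=0$, we have
\beq\label{Papprox}
\Pcal(z)=\frac1{2(1-\cos z)}-\frac1L+O(e^{-L/2}),\qquad|\Im z|\le L/2 .
\eeq
A primitive of $1/(4\sin^2(z/2))$ is $-\frac12\cot(z/2)$, which tends to $\pm i/2$ as $\Im z\to\pm\infty$. Therefore
\beq\label{period}
\int_z^{z+iL}\Pcal(\xi)\,d\xi=0\qquad\mbox{if }\Re z\notin2\pi\Zbb .
\eeq

Regarding $\Ba$ as a complex number, we attach to the emitter the quantities
\beq\label{data}
s:=h(P)\in(0,\pi),\qquad A:=\Ba\,\Gz'(P),\qquad m_k:=\Re(Ae^{-iks})\quad(k\in\Zbb).
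\eeq
Note that $|A|\simeq W(P)$ and $m_0=\Ba\cdot\nabla h(P)$. Let
\beq\label{Edef}
E(z):=-A\,\Pcal(z-s)-\bar A\,\Pcal(z+s),\qquad w(X):=\Gz(X)-it(P).
\eeq

\begin{lem}\label{lem:rep}
The solution of \eqref{main} satisfies
\beq\label{rep}
(\p_1u-i\p_2u)(X)=\frac1{2\pi}\,\Gz'(X)\,E(w(X)).
\eeq
Modulo its periods, $E$ has exactly four zeros. They are simple, and two of them lie on each of the lines $\Re z=0$ and $\Re z=\pi$.
\end{lem}

\pf
We have $E(-\bar z)=\ol{E(z)}$, so $E$ is real on the two lines. By \eqref{period}, and because $E$ has no residues, it has a single-valued primitive $F$ on the closed cylinder punctured at $s$. The real part of $F$ is constant on each boundary circle, and $F(z)-A/(z-s)$ is holomorphic near $s$. Hence $F(w(X))-\Ba/(X-P)$ is holomorphic near $P$.

It follows that $v:=\frac1{2\pi}\Re F(w(X))$ satisfies the first two conditions of \eqref{main}. It satisfies the third because its conjugate is single valued, and it is harmonic at $\infty$. So $u-v$ is a linear combination of $1$ and $h$ with zero flux, that is, a constant. This proves \eqref{rep}.

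On each of the two lines $E$ is real, periodic, not identically zero, and of mean zero. So it changes sign at least twice in a period. Since $E$ is elliptic of order four, these are all its zeros. \qed

\medskip
Let $Q_1,\dots,Q_4\in\p D$ be the points at which $E(w(X))=0$. We call them the \emph{stagnation points}. If $Q_k$ is a vertex $V_j$, then $|\nabla u(X)|$ is of order $|X-V_j|^{2\Gb_j-1}$ as $X\to V_j$, by \eqref{global} and \eqref{dist1}. So the field vanishes at $Q_k$ in this case too.

\section{The field of an arbitrary emitter}\label{sec:main}

For $X\in\ol D$ write
$$
\tau:=t(X)-t(P)\in[-L/2,L/2],\qquad d:=d(X,P),\qquad r:=\min\{1,\,d+\sin s\},
$$
and, with the notation \eqref{data},
\beq\label{Mdef}
M(X):=\begin{cases}
\dfrac1{d^2}\Big(|m_0|+\dfrac{|A|\sin s}{r}\Big)&\mbox{if }|\tau|\le1,\\[3mm]
|m_0|\Big(\dfrac1L+e^{-2|\tau|}\Big)+|m_{\pm1}|\,e^{-|\tau|}&\mbox{if }\pm\tau>1 .
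\end{cases}
\eeq

\begin{thm}\label{thm:main}
There is $\Ge_0>0$ such that, for all $\Ge\le\Ge_0$, all $P\in D$, all unit vectors $\Ba$ and all $X\in D\setminus\{P\}$,
\beq\label{mainest}
|\nabla u(X)|\simeq W(X)\,M(X)\prod_{k=1}^4\min\Big\{1,\frac{d(X,Q_k)}{r}\Big\}.
\eeq
\end{thm}

Since $Q_k\in\p D$, the product is comparable to $1$ wherever $\sin h(X)\gtrsim r$. The term $|m_0|/L$ comes from the potential difference between the conductors. The factor $\sin s/r$ measures the cancellation between an emitter near the boundary and its mirror image. The corners enter only through Lemma \ref{lem:zeta}. With $|\nabla h|$ in place of $W$, the proof gives \eqref{mainest} with absolute constants for any two disjoint piecewise smooth Jordan conductors for which $L$ exceeds an absolute constant.

We need three lemmas. The first is a standard minimum modulus estimate. In the other two all constants are absolute.

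\begin{lem}\label{lem:minmod}
Fix a bounded domain $U\subset\mathbb C$, a compact set $K\subset U$ and numbers $N,C_0\ge1$. Let $\phi$ be holomorphic in $U$ with at most $N$ zeros, counted with multiplicity. If $\sup_U|\phi|\le C_0\Lambda$ and $\max_K|\phi|\ge\Lambda/C_0$ for some $\Lambda>0$, then
$$
|\phi(z)|\simeq\Lambda\prod_{\phi(\xi)=0}\min\{1,|z-\xi|\},\qquad z\in K .
$$
\end{lem}

\begin{lem}\label{lem:far}
Let $L$ be large and $1<|\tau|\le L/2$. Then $|E(z)|\lesssim M$ for $|\Im z-\tau|<1/2$, and $\max_{\Im z=\tau}|E(z)|\gtrsim M$.
\end{lem}

\begin{lem}\label{lem:near}
Let $L$ be large, $\sin s\le R\le5$, and $\Lambda:=|m_0|R^2+|A|R\sin s$. Then
$$
\Phi(z):=(\cos z-\cos s)^2E(z)
$$
is holomorphic and satisfies $|\Phi|\lesssim\Lambda$ for $|z-s|<2R$. Moreover $\max_{|z-s|\le R}|\Phi|\gtrsim\Lambda$.
\end{lem}

\noindent{\sl Proof of Theorem \ref{thm:main}}.
Take the value $w=w(X)$ with $\Im w=\tau$, so that $d=|w-s|$. By \eqref{global} and \eqref{rep} it suffices to prove
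\beq\label{Eest}
|E(w)|\simeq M\prod_{k=1}^4\min\{1,d(X,Q_k)/r\}.
\eeq
The zeros of $E$ are the lattice translates of the four points $w(Q_k)$. For each $k$, one translate is at distance $d(X,Q_k)$ from $w$, and all the others are at distance at least $\pi$.

If $|\tau|>1$, then $r=1$. Apply Lemma \ref{lem:minmod} to $E(\cdot+i\tau)$ with $U=\{|\Re z|<2\pi,\ |\Im z|<1/2\}$ and $K=[-\pi,\pi]$. Its hypotheses hold by Lemmas \ref{lem:rep} and \ref{lem:far}, and we get \eqref{Eest}.

If $|\tau|\le1$, let $R:=d+\sin s$. Then $R<5$ and $R\simeq r$. The function $\Phi$ has the same zeros as $E$, and at most $16$ of them lie in $|z-s|<2R$. Apply Lemma \ref{lem:minmod} to $\Phi(s+R\,\cdot)$ with $U=B_2$ and $K=\ol{B_1}$. Zeros outside $|z-s|<2R$ are at distance at least $R$ from $w$. So Lemma \ref{lem:near} gives
$$
|\Phi(w)|\simeq\Lambda\prod_{k=1}^4\min\{1,d(X,Q_k)/R\}.
$$
Since $0\le\Re w\le\pi$ and $|\tau|\le1$, we also have
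$$
|\cos w-\cos s|=2\Big|\sin\frac{w-s}2\sin\frac{w+s}2\Big|\simeq d\,\min\{|w+s|,|w+s-2\pi|\}\simeq dR .
$$
As $\Lambda/(dR)^2\simeq M$, \eqref{Eest} follows. \qed

\subsection{Proof of Lemma \ref{lem:minmod}}

We may take $N$ to be an integer. Let $\psi(z):=\phi(z)/\prod(z-\xi)$. Choose a domain $U'$ with $K\subset U'\Subset U$, and let $2\rho:=\mathrm{dist}(U',\p U)$. For $z\in U'$, one of the $N+1$ circles about $z$ with radii $k\rho/(N+1)$, $1\le k\le N+1$, is at distance at least $\rho/(2N+2)$ from every zero. The maximum principle gives $|\psi|\le C_1\Lambda$ in $U'$.

Since $U$ is bounded, $\max_K|\psi|\gtrsim\Lambda$. Thus $\log(2C_1\Lambda/|\psi|)$ is a positive harmonic function in $U'$ which is $O(1)$ at one point of $K$. By Harnack's inequality it is $O(1)$ on $K$, and so $|\psi|\simeq\Lambda$ there. Finally, $|z-\xi|\simeq\min\{1,|z-\xi|\}$ in $U$. \qed

\subsection{Proofs of Lemmas \ref{lem:far} and \ref{lem:near}}

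By \eqref{Pdef} and \eqref{Edef},
\beq\label{Eg}
E(z)=\frac{2m_0}L-\sum_{l\in\Zbb}g(z+ilL),\qquad
g(z):=\frac{A}{4\sin^2\frac{z-s}2}+\frac{\bar A}{4\sin^2\frac{z+s}2}.
\eeq
For $\pm\Im z>0$ we have $1/(4\sin^2(z/2))=-\sum_{k\ge1}ke^{\pm ikz}$, and hence
\beq\label{gseries}
g(z)=-2\sum_{k\ge1}k\,m_{\pm k}\,e^{\pm ikz}.
\eeq
The identity $m_k\sin s=m_1\sin ks-m_0\sin(k-1)s$ shows that
\beq\label{mk}
|m_k|\le(|k|+1)(|m_0|+|m_1|),\qquad |m_0|\le2|m_1|+|m_2| .
\eeq

\noindent{\sl Proof of Lemma \ref{lem:far}}.
Replacing $A$ by $\bar A$ replaces $E(z)$ by $\ol{E(\bar z)}$ and $m_k$ by $m_{-k}$. So we may assume $\tau>1$. Summing \eqref{gseries} over the translates, we find
\beq\label{Eseries}
E(z)=\frac{2m_0}L+2\sum_{k\ge1}\frac{k}{1-e^{-kL}}\big(m_ke^{ikz}+m_{-k}e^{-kL}e^{-ikz}\big),\qquad0<\Im z<L .
\eeq
For $|\Im z-\tau|<1/2$ this and \eqref{mk} give
$$
|E(z)|\lesssim|m_0|/L+|m_1|e^{-\tau}+(|m_0|+|m_1|)(e^{-2\tau}+e^{\tau-L}).
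$$
Since $e^{\tau-L}\le\min\{e^{-\tau},2/L\}$, the right-hand side is $\lesssim M$.

Conversely, the maximum of $|E|$ on $\Im z=\tau$ bounds each Fourier coefficient on that line. So it bounds $|m_0|/L$, $|m_1|e^{-\tau}$ and $|m_2|e^{-2\tau}$. By the second inequality in \eqref{mk} it is also $\gtrsim|m_0|e^{-2\tau}$. \qed

\medskip
\noindent{\sl Proof of Lemma \ref{lem:near}}.
A computation gives
\beq\label{Ndef}
N(z):=(\cos z-\cos s)^2g(z)=m_0(1-\cos s\cos z)+i(\Im A)\sin s\sin z .
\eeq
Thus $N(z)=N(s)+N'(s)\sin(z-s)+N''(s)(1-\cos(z-s))$, where
$$
N(s)=A\sin^2s,\qquad N'(s)=A\sin s\cos s,\qquad N''(s)=m_0-A\sin^2s .
$$
Since $\sin s\le R\le5$, it follows that $|N|\lesssim\Lambda$ for $|z-s|\le2R$.

Let $N_*:=\max_{|z-s|\le R}|N|$. By Cauchy's estimates, each of the numbers
$$
|A|\sin^2s,\qquad |A|R\sin s\,|\cos s|,\qquad \tfrac12R^2|m_0-A\sin^2s|
$$
is at most $N_*$. The first two give $|A|R\sin s\lesssim N_*$, because $\sin s+|\cos s|\ge1$. The first and third give $|m_0|R^2\lesssim N_*$. So $N_*\gtrsim\Lambda$.

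By \eqref{Eg},
$$
\Phi(z)+N(z)=(\cos z-\cos s)^2\Big(\frac{2m_0}L-\sum_{l\ne0}g(z+ilL)\Big).
$$
For $L\ge22$ the right-hand side is holomorphic in $|z-s|<2R$. By \eqref{gseries} and \eqref{mk} it is $O(R^2(|m_0|+|m_1|)/L)$ there. Since $|m_1|\le|m_0|+|A|\sin s$, this is $O(\Lambda/L)$. For large $L$, both bounds for $N$ therefore pass to $\Phi$. \qed

\section{The field near the vertices}\label{sec:vertex}

We first consider an emitter in the gap. With $Z$ as in Lemma \ref{lem:Z}, define harmonic functions in $\Pi$ by
\beq\label{Kdef}
K_1:=\Re\cot\frac Z2,\qquad K_2:=\Re\tan\frac Z2,\qquad H_j:=K_j-(-1)^j\frac2L\Re Z .
\eeq

\begin{thm}\label{thm:vertex}
Let $P=\Ge\Be$, where $\Be$ lies in a fixed compact subset of $\Pi$. There is $c>0$ such that, for $X\in D$ with $\sigma:=|X-V_j|/\Ge\le c$,
\beq\label{asym}
|\nabla u(X)|=\frac{\lambda_j}{2\pi}\,\frac{|\Ba\cdot\nabla H_j(\Be)|+O(\Ge^\Gg+\sigma^{\Gb_j})}{\Ge^{1+\Gb_j}|X-V_j|^{1-\Gb_j}} .
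\eeq
The vectors $\nabla K_1(\Be)$ and $\nabla K_2(\Be)$ are nonzero and span $T_\Be$.
\end{thm}

We have $\nabla H_j(\Be)=\nabla K_j(\Be)+O(1/|\log\Ge|)$. So, for fixed $\Ba$ and $\Be$, \eqref{KYest} holds at $V_j$ exactly when $\Ba\cdot\nabla K_j(\Be)\ne0$. It fails at both vertices only if $\Be$ lies on the $x_1$-axis and $\Ba=(0,\pm1)$.

For an arbitrary emitter, define the intensity at $V_j$ by
$$
I_j:=\lim_{X\to V_j}|X-V_j|^{1-\Gb_j}|\nabla u(X)| .
$$
It vanishes exactly when $V_j$ is a stagnation point.

\begin{thm}\label{thm:dark}
\begin{itemize}
\item[(i)] For each $P\in D$ and each $j$, there is exactly one pair of directions $\pm\Ba$ for which $I_j=0$.
\item[(ii)] If $\sin h(P)\ge c$ for a fixed $c>0$, then
\beq\label{maxI}
\max_{|\Ba|=1}I_j\simeq\Ge^{-\Gb_j}\,W(P)\Big(\varrho(P)^\Gg+\frac1{|\log\Ge|}\Big).
\eeq
\item[(iii)] Suppose that $\GO_1$ and $\GO_2$ are symmetric about the $x_1$-axis. The set of $P\in D$ for which $I_1=I_2=0$ for some $\Ba$ consists of the points of that axis, where $\Ba=(0,\pm1)$, and of two analytic arcs. The arcs are mirror images of each other, join $\p\GO_1$ to $\p\GO_2$, and satisfy $|P|\simeq\Ge|\log\Ge|^{1/(2\Gg)}$.
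\end{itemize}
\end{thm}

Estimate \eqref{maxI} connects two known rates. It gives $\Ge^{-1-\Gb_j}$ for an emitter in the gap. For $|P|\simeq1$ it gives $\Ge^{-\Gb_j}/|\log\Ge|$, the rate found in \cite{KY1} for a smooth background field.

\subsection{Proofs of Theorems \ref{thm:vertex} and \ref{thm:dark}}

Let $z_j:=\Gz(P)-\Gz(V_j)$. Modulo periods, $w(V_j)-s=-z_j$ and $w(V_j)+s=\bar z_j$. Hence
\beq\label{Evertex}
E(w(V_j))=-2\Re\big(\Ba\,\Gz'(P)\,\Pcal(z_j)\big).
\eeq

\noindent{\sl Proof of Theorem \ref{thm:vertex}}.
By \eqref{inner}, we have $z_1=Z(\Be)+O(\Ge^\Gg)$, $z_2=Z(\Be)-\pi+O(\Ge^\Gg)$ and $\Ge\Gz'(P)=Z'(\Be)+O(\Ge^\Gg)$. Also $e^{-L/2}\simeq\Ge^\Gg$. For holomorphic $F$ one has $\Ba\cdot\nabla\Re F=\Re(\Ba F')$, and
\beq\label{Kder}
\Big(\cot\frac Z2\Big)'=-\frac{Z'}{2\sin^2(Z/2)},\qquad\Big(\tan\frac Z2\Big)'=\frac{Z'}{2\cos^2(Z/2)} .
\eeq
So \eqref{Papprox} and \eqref{Evertex} give
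$$
\Ge E(w(V_j))=-(-1)^j\,\Ba\cdot\nabla H_j(\Be)+O(\Ge^\Gg).
$$
The point $w(V_j)$ is at distance $\gtrsim1$ from the poles of $E$, so $|E'|\lesssim\Ge^{-1}$ in a fixed disk about it. By \eqref{dist1}, $\Ge E(w(X))=\Ge E(w(V_j))+O(\sigma^{\Gb_j})$. By \eqref{Zvertex} and \eqref{inner},
\beq\label{zetavertex}
|\Gz'(X)|=\lambda_j\Ge^{-\Gb_j}|X-V_j|^{\Gb_j-1}\big(1+O(\Ge^\Gg+\sigma^{\Gb_j})\big).
\eeq
Inserting these into \eqref{rep}, we obtain \eqref{asym}.

The derivatives in \eqref{Kder} do not vanish, and their quotient is $-\cot^2(Z/2)$. For $Z=x+iy\in\Sigma$,
$$
\cot\frac Z2=\frac{\sin x-i\sinh y}{\cosh y-\cos x},\qquad\sin x>0 .
$$
So the quotient is real only if $y=0$, that is, on the segment between $S_1$ and $S_2$. Off this segment the two gradients are linearly independent. On it both derivatives are real, so both gradients are parallel to the axis. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm:dark}}.
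The limit $I_j$ exists by \eqref{Zvertex} and \eqref{rep}, since $\phi'$ in the proof of Lemma \ref{lem:zeta} is continuous at $0$ and $\pi$. By \eqref{Evertex} and \eqref{zetavertex},
\beq\label{Ij}
I_j\simeq\Ge^{-\Gb_j}\big|\Re\big(\Ba\,\Gz'(P)\,\Pcal(z_j)\big)\big| .
\eeq
On the line $\Re z=\pi$ the function $\Pcal$ is real and has mean zero. Both of its zeros therefore lie on this line, modulo periods. So $\Pcal(z_j)\ne0$, which proves (i).

For (ii), write $z_j=x+iy$ with $|y|\le L/2$. Then $|\sin x|\ge c$ and $e^{-|y|}\simeq\varrho(P)^\Gg$. We have
$$
|1-\cos z_j|=\cosh y-\cos x\simeq e^{|y|},\qquad|\Im(1-\cos z_j)|=|\sin x\sinh y| .
$$
If $|y|\le1$, the first term in \eqref{Papprox} dominates. If $|y|>1$, its imaginary part is comparable to its modulus, so it cannot cancel against $-1/L$. In both cases $|\Pcal(z_j)|\simeq e^{-|y|}+1/L$, and \eqref{maxI} follows from \eqref{Ij}.

Under the hypothesis of (iii), $\Gz(\bar X)=\ol{\Gz(X)}$ and $t=0$ on the segment between the vertices. So $z_1=\Gz(P)$ and $z_2=z_1-\pi$. By \eqref{Ij}, both intensities vanish for some $\Ba$ if and only if $\Pcal(z_1)\ol{\Pcal(z_2)}$ is real.

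We use two classical properties of $\wp$ for a rectangular lattice \cite[Chapter XX]{WW}. First, $\Pcal$ maps the rectangle $0<\Re z<\pi$, $0<\Im z<L/2$ conformally onto a half-plane bounded by the real axis. Second, with $b:=\Pcal(\pi)$,
$$
(\Pcal(z)-b)(\Pcal(z-\pi)-b)=q:=(\Pcal(iL/2)-b)(\Pcal(\pi+iL/2)-b).
$$
The numbers $b$ and $q$ are real. By \eqref{Papprox}, $b=\frac14-\frac1L+O(e^{-L/2})$ and $q=\frac1{16}+O(e^{-L/2})$. For $\eta:=\Pcal(z_1)-b\neq0$ we compute
$$
\Im\big(\Pcal(z_1)\ol{\Pcal(z_2)}\big)=\Im\Big((b+\eta)\Big(b+\frac q{\bar\eta}\Big)\Big)
=\frac{b\,\Im\eta}{|\eta|^2}\Big(\Big|\eta+\frac qb\Big|^2-\frac{q(q-b^2)}{b^2}\Big).
$$
The factor $\Im\eta$ vanishes exactly when $t(P)\in(L/2)\Zbb$, that is, when $P=\bar P$. Then $\Gz'(P)$ and $\Pcal(z_j)$ are real, so $\Ba=(0,\pm1)$.

The last factor vanishes exactly when $\Pcal(z_1)$ lies on the circle with the real center $b-q/b=O(1/L)$ and radius $(2L)^{-1/2}(1+O(1/L))$. The preimage of this circle consists of an analytic arc in the rectangle and its mirror image. By \eqref{Papprox}, $e^{|\Im z_1|}\simeq\sqrt L$ on these arcs, so $|P|\simeq\Ge L^{1/(2\Gg)}$ by \eqref{global}. In particular their end points lie on the vertical sides. On the top side $\Pcal=O(1/L)$, so the image of that side separates the two real points of the circle. The end points of each arc therefore lie on different vertical sides. \qed

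\section{The symmetric cases}\label{sec:sym}

In this section we adopt the assumptions of \cite{KY2}. The set $\GO_1\cup\GO_2$ is symmetric about both axes, $\Gb:=\Gb_1=\Gb_2$, $\kappa:=\kappa_1=\kappa_2$, and $P=(0,\Ge p)$ with $|p|\le p_0$ for a fixed $p_0$.

Then $h=\pi/2$ on the $x_2$-axis, so $s=\pi/2$ and $r=1$. On the segment from $0$ to $P$, the derivative $\Gz'=\p_2t$ is real and $|\Gz'|\simeq\Ge^{-1}$. Since $t(0)=0$, it follows that $|t(P)|\simeq|p|$. By \eqref{global} and \eqref{dist2},
\beq\label{dict}
|A|\simeq\frac1\Ge,\qquad e^{-|\tau|}\simeq\varrho(X)^\Gg,\qquad\frac1{\min\{1,d\}^2}\simeq J(X):=1+\frac{\Ge^2}{|X-P|^2}.
\eeq

\subsection{The case $\Ba=(1,0)$}

\begin{thm}\label{thm:case1}
If $\Ba=(1,0)$, then $|Q_k|\simeq\Ge|\log\Ge|^{1/(2\Gg)}$ for $k=1,\dots,4$, and for all $X\in D\setminus\{P\}$
\beq\label{case1}
|\nabla u(X)|\simeq\frac{W(X)}\Ge\Big(\frac1{|\log\Ge|}+\varrho(X)^{2\Gg}J(X)\Big)\prod_{k=1}^4\min\Big\{1,\frac{|X-Q_k|}{|Q_k|}\Big\}.
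\eeq
\end{thm}

This contains the three estimates of \cite[Theorem 4.1]{KY2}. With $\ell:=\Ge|\log\Ge|^{1/(2\Gg)}$, it gives
$$
|\nabla u(X)|\simeq\begin{cases}\Ge^{2\Gg-1}|X|^{-1-2\Gg}&\mbox{if }C\Ge\le|X|\le c\ell,\\
(\Ge|\log\Ge|\,|X|)^{-1}&\mbox{if }C\ell\le|X|\le1.\end{cases}
$$
Neither lower bound extends across the scale $\ell$, since the field vanishes at the points $Q_k$.

\medskip
\pf
Here $A=m_0$ is real and $m_{\pm1}=0$. By \eqref{Eg} and \eqref{Ndef},
$$
E(i\tau)=E(\pi+i\tau)=A\Big(\frac2L-\frac1{\cosh^2\tau}+O(e^{-L})\Big),\qquad|\tau|\le L/2 .
$$
So $e^{2|\tau|}\simeq L$ at every zero, and $|Q_k|\simeq\Ge L^{1/(2\Gg)}$ by \eqref{dict}. Now \eqref{case1} follows from \eqref{mainest}, \eqref{dist2} and \eqref{dict}. \qed

\subsection{The case $\Ba=(0,1)$}

\begin{thm}\label{thm:case2}
If $\Ba=(0,1)$, the stagnation points can be numbered so that $|Q_j-V_j|\simeq\Ge|p|^{1/\Gb}$ for $j=1,2$ and $|Q_3|\simeq|Q_4|\simeq1$. For all $X\in D\setminus\{P\}$,
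\beq\label{case2}
|\nabla u(X)|\simeq\frac{W(X)}\Ge\,\varrho(X)^\Gg J(X)\prod_{k=1}^4\min\{1,d(X,Q_k)\}.
\eeq
In particular, for suitable fixed $c,C>0$,
\beq\label{case2b}
|\nabla u(X)|\simeq\begin{cases}
|p|\,\Ge^{-1-\Gb}|X-V_j|^{\Gb-1}&\mbox{if }|X-V_j|\le c\Ge|p|^{1/\Gb},\\
\Ge^{-1-2\Gb}|X-V_j|^{2\Gb-1}&\mbox{if }p=0\mbox{ and }|X-V_j|\le c\Ge,\\
\Ge^{\Gg-1}|X|^{-1-\Gg}&\mbox{if }C\Ge\le|X|\le c .
\end{cases}
\eeq
\end{thm}

The first line gives \cite[Theorem 6.2]{KY2} without condition (A), together with the dependence on $p$. The other two lines sharpen the upper bounds of \cite[Theorems 5.1 and 6.1]{KY2}.

The best position of the emitter can be read off from \eqref{asym}. Write $Z(ip)=\pi/2+iy$. On the $x_2$-axis $K_j=1/\cosh y$, so the coefficient $|\Ba\cdot\nabla H_j|$ equals $2^\kappa\mathsf B\,|\sinh y|/\cosh^{2+\kappa}y$. It is largest when $\sinh^2y=\Gb$.

\medskip
\pf
Here $A$ is purely imaginary, $m_0=0$ and $|m_{\pm1}|=|A|$. So \eqref{case2} follows from \eqref{mainest} and \eqref{dict}.

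By \eqref{Eg} and \eqref{Ndef}, $E(i\tau)$ and $E(\pi+i\tau)$ are odd $L$-periodic functions of $\tau$. They vanish at $\tau=0$ and $\tau=L/2$, and this accounts for all four zeros. Let $Q_j\in\p\GO_j$, $j=1,2$, correspond to $\tau=0$. Then $|Q_j|\lesssim\Ge$ and $|Q_3|\simeq|Q_4|\simeq1$ by \eqref{dict}. Moreover $d(Q_j,V_j)=|t(P)|\simeq|p|$, so $|Q_j-V_j|\simeq\Ge|p|^{1/\Gb}$ by \eqref{dist1}.

In the first region of \eqref{case2b} we have $d(X,V_j)\le\frac12\min\{1,|t(P)|\}$ if $c$ is small. The product in \eqref{case2} is then comparable to $|p|$. In the second region $Q_j=V_j$, and the product is comparable to $(|X-V_j|/\Ge)^\Gb$. In the third region $1\le|\tau|\le L/2-1$, and the product equals $1$. \qed

\section{Higher dimensions}\label{sec:nd}

Let $n\ge3$. Define circular cones $\GG_j\subset\Rbb^n$ by \eqref{cones}, with $|y_2|$ replaced by $|(y_2,\dots,y_n)|$. Let $\GO_j=\GO_j^0+V_j$ as before, where the bounded domains $\GO_j^0$ coincide with $\GG_j-S_j$ near the origin, are smooth elsewhere, and have closures meeting only at the origin. We assume that $D$ is connected and consider \eqref{main} in $\Rbb^n$.

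Let $\psi_j>0$ be the $L^2$-normalized first Dirichlet eigenfunction of the spherical cap $\mathbb S^{n-1}\setminus\ol{\GG_j-S_j}$. In this section $0<\Gb_j<\Gb_j'$ are defined by writing the first two eigenvalues as $\Gb_j(\Gb_j+n-2)$ and $\Gb_j'(\Gb_j'+n-2)$. The cap is larger than a hemisphere, so $\Gb_j<1$. The function $\Bcal_j(X):=|X|^{\Gb_j}\psi_j(X/|X|)$ is harmonic, and $|\nabla\Bcal_j(X)|\simeq|X|^{\Gb_j-1}$ by Hopf's lemma.

We use the standard expansion at a conical point, obtained by separation of variables \cite{Kon,KMR}. Let $c<1/2$, and let $v$ be harmonic in $\Pi\cap B_{2c}(S_j)$, continuous on its closure and constant on $\p\GG_j$. Then, in $\Pi\cap B_c(S_j)$,
\beq\label{conical}
\nabla v(Y)=k_j(v)\nabla\Bcal_j(Y-S_j)+O\big(\|v\|_\infty|Y-S_j|^{\Gb_j'-1}\big),
\eeq
where the coefficient
\beq\label{kj}
k_j(v):=\rho^{-\Gb_j}\int\big(v(S_j+\rho\theta)-v(S_j)\big)\psi_j(\theta)\,d\theta
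\eeq
does not depend on $\rho\in(0,2c)$.

Let $G>0$ be the Green function of $-\Delta$ in $\Pi$, and define
$$
K_j(\Be):=k_j(G(\cdot,\Be)),\qquad\Be\in\Pi .
$$
By \eqref{kj}, $K_j$ is positive, harmonic and invariant under rotations about the axis. It is the dual singular function in the Maz'ya--Plamenevskii formula for corner coefficients (see \cite{KMR}). The issue is whether its directional derivatives vanish.

\begin{thm}\label{thm:nd}
Let $n\ge3$ and $P=\Ge\Be$, where $\Be$ lies in a fixed compact subset of $\Pi$. There is $c>0$ such that the following hold for $X\in D$ with $\sigma:=|X-V_j|/\Ge\le c$.
\begin{itemize}
\item[(i)] We have
\beq\label{ndasym}
\Ge^{n-1+\Gb_j}\nabla u(X)=\big(\Ba\cdot\nabla K_j(\Be)\big)\nabla\Bcal_j(X-V_j)+O\Big(\frac{\Ge^{n-2}+\sigma^{\Gb_j'-\Gb_j}}{|X-V_j|^{1-\Gb_j}}\Big).
\eeq
\item[(ii)] The vectors $\nabla K_1(\Be)$ and $\nabla K_2(\Be)$ are nonzero and span $T_\Be$.
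\item[(iii)] If $\Ba\perp T_\Be$ and each $\GO_j$ is symmetric about the hyperplane $\Ba^\perp$, then $|\nabla u(X)|\lesssim\Ge^{-n}$.
\end{itemize}
\end{thm}

Parts (i) and (ii) give the criterion for \eqref{ndest} stated in the introduction. In (iii) the field is no larger than that of the emitter alone. If $\alpha_1=\alpha_2$ and $\Be$ lies in the hyperplane $y_1=0$, the two gradients are mirror images of each other. By (ii), \eqref{ndest} then holds at both vertices when $\Ba$ is parallel to the axis, and also when $\Be\neq0$ and $\Ba=\Be/|\Be|$. So the three cases of \cite{KY2} persist in all dimensions and for all apertures.

Part (ii) rests on two lemmas. Let
$$
K_j^0(Y):=\frac{|Y-S_j|^{2-n-2\Gb_j}\,\Bcal_j(Y-S_j)}{2\Gb_j+n-2}.
$$

\begin{lem}\label{lem:K}
We have $K_j^0-C\le K_j\le K_j^0$ in $\Pi$, and $K_j$ tends to zero at infinity and on $\p\Pi\setminus\{S_j\}$. Moreover,
\beq\label{dilation}
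(Y-S_j)\cdot\nabla K_j(Y)\le-(n-2+\Gb_j)K_j(Y)<0,\qquad Y\in\Pi .
\eeq
\end{lem}

\begin{lem}\label{lem:crit}
No nontrivial linear combination of $K_1$ and $K_2$ has a critical point in $\Pi$ off the axis.
\end{lem}

\noindent{\sl Proof of Theorem \ref{thm:nd}}.
Let $G_D$ be the Green function of $D$. Then $u=\Ba\cdot\nabla_PG_D(\cdot,P)+v$, where $v$ is harmonic in $D$, equals $c_j$ on $\p\GO_j$ and vanishes at infinity. We differentiate the formula $v(P)=-\sum_jc_j\int_{\p\GO_j}\p_\nu G_D(\cdot,P)$ with the $c_j$ held fixed, and use the flux conditions in \eqref{main}. This gives
$$
\int_D|\nabla v|^2=\sum_jc_j\int_{\p\GO_j}\p_\nu v=\Ba\cdot\nabla v(P).
$$
Let $c_*:=\max_j|c_j|$. The right-hand side is $O(c_*/\Ge)$, because $|v|\le c_*$ and $\mathrm{dist}(P,\p D)\gtrsim\Ge$. The left-hand side is $\gtrsim c_*^2$, by Sobolev's inequality in $\Rbb^n$ applied to $v$ extended by $c_j$ in $\GO_j$. Hence $|v|\lesssim\Ge^{-1}$.

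The difference $\Ge^{n-2}G_D(\Ge Y,\Ge\Be)-G(Y,\Be)$ is harmonic in $Y\in\Pi\cap B_{\mu/\Ge}$ and vanishes on $\p\Pi$. Both terms are $O(|Y-\Be|^{2-n})$, so the difference is $O(\Ge^{n-2})$ on $|Y|=\mu/\Ge$, and hence inside. This holds for $\Be$ in a neighborhood of the given compact set. The difference is also harmonic in $\Be$, so its gradient in $\Be$ obeys the same bound. Therefore
\beq\label{Udecomp}
U(Y):=\Ge^{n-1}u(\Ge Y)=\Ba\cdot\nabla_\Be G(Y,\Be)+\mathcal R(Y),\qquad|\mathcal R|\lesssim\Ge^{n-2},
\eeq
where $\mathcal R$ is harmonic in $\Pi\cap B_{\mu/\Ge}$ and constant on each $\p\GG_j$. We apply \eqref{conical} to both terms. By \eqref{kj} the coefficient of the first is $\Ba\cdot\nabla K_j(\Be)$. Since $\nabla u(X)=\Ge^{-n}\nabla U(X/\Ge)$, we obtain (i).

By rotational invariance $\nabla K_j(\Be)\in T_\Be$. These vectors are nonzero by \eqref{dilation}, and off the axis they are independent by Lemma \ref{lem:crit}. This proves (ii).

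In (iii) the function $U$ is odd with respect to $\Ba^\perp$, a hyperplane which contains $S_j$. So $U$ vanishes on this hyperplane and on $\p\GG_j$. By \eqref{Udecomp}, $|U|\le C$ in $\Pi\cap B_{2c}(S_j)$. In each half of $B_{2c}(S_j)$, compare $\pm U$ with the harmonic function which equals $0$ on the flat part of the boundary and $C$ on the spherical part. This gives $|U(Y)|\lesssim|Y-S_j|$. Interior and boundary gradient estimates at the scale $|Y-S_j|$ then give $|\nabla U|\lesssim1$ in $\Pi\cap B_c(S_j)$. \qed

\subsection{Proofs of Lemmas \ref{lem:K} and \ref{lem:crit}}

\noindent{\sl Proof of Lemma \ref{lem:K}}.
Let $G_j$ be the Green function of $\Rbb^n\setminus\ol{\GG_j}$. Separation of variables gives $k_j(G_j(\cdot,\Be))=K_j^0(\Be)$. If $\omega_\Be$ is the harmonic measure of $\Pi$ at $\Be$, then
$$
G(Y,\Be)=G_j(Y,\Be)-\int_{\p\GG_{3-j}}G_j(Y,Y')\,d\omega_\Be(Y').
$$
Applying $k_j$ in the variable $Y$, we get $K_j(\Be)=K_j^0(\Be)-\int_{\p\GG_{3-j}}K_j^0\,d\omega_\Be$. On $\p\GG_{3-j}$ the function $K_j^0$ is positive, bounded and continuous, and all points of $\p\Pi$ are regular. Together with $K_j>0$, this yields the bounds and the boundary behavior.

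For $\lambda>1$ write $Y_\lambda:=S_j+\lambda(Y-S_j)$. The domain $\{Y:Y_\lambda\in\Pi\}$ is obtained from $\Pi$ by moving $\GG_{3-j}$ along the axis toward $S_j$. It is therefore contained in $\Pi$, and monotonicity of Green functions gives $\lambda^{n-2}G(Y_\lambda,\Be_\lambda)\le G(Y,\Be)$. Applying $k_j$, we find $\lambda^{n-2+\Gb_j}K_j(\Be_\lambda)\le K_j(\Be)$ for $\lambda>1$ close to $1$. Differentiation at $\lambda=1$ gives \eqref{dilation}. \qed

\medskip
\noindent{\sl Proof of Lemma \ref{lem:crit}}.
We adapt the classical level set argument for elliptic equations in the plane (see \cite{Al}). Suppose that $F=b_1K_1+b_2K_2$, with $(b_1,b_2)\ne(0,0)$, has a critical point $\Be$ off the axis. The function $F$ is unbounded, hence not constant. Changing its sign if necessary, we assume $F_0:=F(\Be)\ge0$. Let $\mathcal I$ be the open segment between $S_1$ and $S_2$, which is the intersection of $\Pi$ with the axis.

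We first show that every component $\mathcal U$ of $\{F>F_0\}$ meets $\mathcal I$. Suppose that one does not. If $b_j>0$, consider the set $\{K_j^0>\Lambda\}$ for large $\Lambda$. It is connected, lies in $\Pi\cap B_{1/2}(S_j)$ and meets $\mathcal I$. By Lemma \ref{lem:K}, $F>F_0$ on it. So it is disjoint from $\mathcal U$, and $K_j\le\Lambda$ in $\mathcal U$. The terms with $b_j\le0$ are nonpositive. Thus $F$ is bounded above in $\mathcal U$.

Furthermore $\limsup F\le F_0$ at infinity and at every point of $\p\mathcal U\setminus\{S_1,S_2\}$. For a harmonic function bounded above, finitely many boundary points can be disregarded in the maximum principle. So $F\le F_0$ in $\mathcal U$, a contradiction.

Now regard $F$ as a function of $(y_1,\rho)$, where $\rho=|(y_2,\dots,y_n)|$, on the meridian section $\Pi^+$ of $\Pi$ with $\rho>0$. It is real analytic and solves
$$
F_{y_1y_1}+F_{\rho\rho}+(n-2)\rho^{-1}F_\rho=0 .
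$$
The first nonzero homogeneous term of $F-F_0$ at $\Be$ is therefore a planar harmonic polynomial of degree at least two. Hence four short segments issue from $\Be$ on which $F-F_0$ has, in cyclic order, the signs $+,-,+,-$.

By the first step, each of the two positive segments can be continued to a simple polygonal arc which ends on $\mathcal I$, lies otherwise in $\Pi^+$, and satisfies $F>F_0$ except at $\Be$. If the two arcs meet again, they contain a Jordan curve through $\Be$. If not, they form one together with a compact subsegment of $\mathcal I$. The complement of $\Pi^+\cup\mathcal I$ in the plane is connected and unbounded. So the interior of this curve lies in $\Pi^+$.

The two negative segments start on opposite sides of the curve, so $F<F_0$ somewhere in its interior. Rotating the closed interior about the axis, we get a compact subset of $\Pi$. Its boundary is generated by the two arcs, and there $F\ge F_0$. This contradicts the minimum principle. \qed

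\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Critical points of solutions of elliptic equations in two variables, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 14 (1987), 229--256.

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{BLY} E. S. Bao, Y. Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{Chen} S. Chen, Quantitative estimates of the field excited by an emitter in the narrow region between two strictly convex inclusions in two dimensions, arXiv:2609.06390.

\bibitem{DY} H. Dong and Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{KY1} H. Kang and K. Yun, Optimal estimates of the field enhancement in presence of a bow-tie structure of perfectly conducting inclusions in two dimensions, arXiv:1707.00098.

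\bibitem{KY2} H. Kang and K. Yun, Precise estimates of the field excited by an emitter in presence of closely located inclusions of a bow-tie shape, arXiv:1810.08945.

\bibitem{KY3} H. Kang and K. Yun, Quantitative estimates of the field excited by an emitter in a narrow region between two circular inclusions, Quart. Appl. Math. 77 (2019), 861--873.

\bibitem{KY4} H. Kang and K. Yun, Quantitative estimates for enhancement of the field excited by an emitter due to presence of two closely located spherical inclusions, arXiv:1909.03609.

\bibitem{Kon} V. A. Kondratiev, Boundary value problems for elliptic equations in domains with conical or angular points, Trans. Moscow Math. Soc. 16 (1967), 227--313.

\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya and J. Rossmann, {\sl Elliptic Boundary Value Problems in Domains with Point Singularities}, Amer. Math. Soc., 1997.

\bibitem{Nehari} Z. Nehari, {\sl Conformal Mapping}, McGraw-Hill, 1952.

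\bibitem{PBFLN} V. Pacheco-Pe\~na, M. Beruete, A. I. Fern\'andez-Dom\'inguez, Y. Luo and M. Navarro-C\'ia, Description of bow-tie nanoantennas excited by localized emitters using conformal transformation, ACS Photonics 3 (2016), 1223--1232.

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\sl A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{Y} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, SIAM J. Appl. Math. 67 (2007), 714--730.

\end{thebibliography}

\end{document}
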